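\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Algebro-geometric solutions of the coupled Burgers equation and their closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all smooth real solutions of the coupled Burgers equation on the whole $(x,t)$-plane that satisfy $v\le-|u|$. No finite-gap condition, boundedness or growth restriction is assumed. These solutions correspond one-to-one to pairs of measures on $[0,\infty)$ with all Gaussian moments finite, and each is given explicitly by entire tau functions. They form exactly the closure of the real regular algebro-geometric solutions with $v<-|u|$. The error of approximation in genus $N$ decays faster than every geometric sequence.\\
\textbf{keywords}: algebro-geometric solution; Volterra lattice; Harnack inequality; tau functions
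\end{abstract}

\section{Introduction}

The algebro-geometric method expresses a solution of a soliton equation through theta functions when the solution is attached to a curve of finite genus \cite{GH}. It leaves open which of the resulting functions are real and regular, and which solutions can be reached from them by a limit. The first question was studied for the Kaup--Boussinesq equation by Smirnov \cite{Sm}. For reflectionless operators, questions of the second kind go back to Marchenko \cite{Ma,HMR}.

We consider the coupled Burgers equation
\[
u_t=v_{xx}-2(uv)_x,\qquad v_t=u_{xx}+2uu_x-6vv_x. \tag{1.1}
\]
Pan and Xia \cite[Theorem 4.1]{PX} obtained a theta function representation for solutions that have a polynomial Lax matrix, a nonsingular spectral curve and a nonspecial divisor. The first order part of (1.1) is strictly hyperbolic exactly where $|v|>|u|$. Let
\[
\mathcal G=\{(u,v)\in C^\infty(\R^2;\R^2):\ (1.1)\text{ holds and }v\le-|u|\}.
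\]
Up to the symmetry $(u,v)(x,t)\mapsto(-u,-v)(-x,t)$, this class contains every global solution with $|v|>|u|$. Our Theorem 4.1 removes all three assumptions of \cite{PX} in this class. It represents every element of $\mathcal G$ explicitly, identifies the admissible spectral data, and shows that $\mathcal G$ is the closure of its algebro-geometric elements.

The theorem is a coupled analogue of Widder's representation of positive temperatures \cite{Wi}. Lin and Zhang \cite{LZ} derived such a representation from the Li--Yau inequality \cite{LY}, and we follow that general plan. The link with the Volterra lattice is due to Levi \cite{Le,Ad}, and the solution of finite lattices by factorization to Symes \cite{Sy}. Kotani, Xu and Zhang \cite{KXZ} constructed Toda flows with unbounded data by tau functions. Zhang \cite{Zh} proved global well-posedness of the Toda lattice when the two half-line spectral measures have all exponential moments. Domrin \cite{Do} characterized local holomorphic solutions of parabolic soliton equations by a Gevrey condition and continued them meromorphically in $x$. These works start from a positive lattice or from a holomorphic solution. Here neither is given, and the main task is to obtain both from (1.1) with no control at infinity.

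Sect.~2 contains the Lax pair and a recursion for spectral moments. In Sect.~3 we prove that these moments are positive and have Gaussian bounds. Sect.~4 constructs the tau functions and the algebro-geometric approximations, and proves the main theorem.

\section{The Lax pair and the lattice of the coupled Burgers equation}

Equation (1.1) is the compatibility condition of $\psi_x=U\psi$ and $\psi_t=V\psi$, where \cite{PX}
\[
U=\begin{pmatrix}-\lambda+v&u+v\\u-v&\lambda-v\end{pmatrix},\qquad
V=-2(\lambda+v)U+\begin{pmatrix}u_x&v_x+u_x\\v_x-u_x&-u_x\end{pmatrix}.
\]
For $N\ge1$, let $\mathcal A_N$ consist of the solutions in $\mathcal G$ with $v<-|u|$ that admit a matrix polynomial in $\lambda$,
\[
W=\begin{pmatrix}G&F\\H&-G\end{pmatrix},\qquad W_x=[U,W],\qquad W_t=[V,W], \tag{2.1}
\]
with the following properties. The leading terms of $G,F,H$ are $-2\lambda^{N+1}$, $2(u+v)\lambda^N$, $2(u-v)\lambda^N$. Both $R=G^2+FH$ and $F$ have only simple zeros, for every $(x,t)$. Then $y^2=R(\lambda)$ is nonsingular of genus $N$ and the divisor over the zeros of $F$ is nonspecial. So $\mathcal A_N$ consists of real, globally smooth algebro-geometric solutions in the sense of \cite{PX}.

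Put $a=u-v$, $b=-u-v$ and $S=a+b$. Then (1.1) becomes the Levi system
\[
a_t=-a_{xx}+(a^2+2ab)_x,\qquad b_t=b_{xx}+(b^2+2ab)_x, \tag{2.2}
\]
and $v\le-|u|$ means $a,b\ge0$. We identify $(u,v)$ with $(a,b)$. The system is invariant under the reflection $(a,b)(x,t)\mapsto(b,a)(-x,-t)$.

The Volterra lattice and its next flow are
\[
c_{n,x}=c_n(c_{n+1}-c_{n-1}),\qquad c_{n,t}=c_n(h_{n+1}-h_{n-1}),\qquad h_n=c_n(c_{n-1}+c_n+c_{n+1}). \tag{2.3}
\]
These flows commute \cite{Ad}. The first equation gives $h_{n,x}=c_n(h_{n+1}-h_{n-1})$. With $(a,b)=(c_0,c_1)$ it also gives $h_0=-a_x+a^2+2ab$ and $h_1=b_x+b^2+2ab$. Thus $(c_0,c_1)$ solves (2.2).

For $-\infty\le\theta<\infty$ let $\Pi_\theta=\{(x,t):t>\theta\}$. Every solution of (2.2) on $\Pi_\theta$ has a \emph{potential} $q>0$, defined up to a constant factor by
\[
(\ln q)_x=S,\qquad(\ln q)_t=b_x-a_x+S^2+2ab .
\]
It satisfies
\[
q_t=q_{xx}+2(ab-a_x)q. \tag{2.4}
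\]

\medskip\noindent{\bf Lemma 2.1.} Let $(a,b)$ solve (2.2) on $\Pi_\theta$ with $b>0$ and potential $q$, and put $c=a+b_x/b$. Then $(b,c)$ solves (2.2) with potential $Q=bq$, and $Q_t=Q_{xx}+2abQ$.

\medskip\noindent{\bf Proof.} With $\sigma=a+b+c$ we have $b_x+b^2+2ab=b\sigma=-b_x+b^2+2bc$. This gives the first equation for $(b,c)$, and also $(\ln b)_t=(c-a)\sigma+\sigma_x$. Hence
\[
c_t=\big(-a_x+a^2+2ab+(c-a)\sigma+\sigma_x\big)_x=(c_x+c^2+2bc)_x .
\]
In the same way $(\ln Q)_x=b+c$ and $(\ln Q)_t=c_x-b_x+(b+c)^2+2bc$. The last assertion is (2.4) for $(b,c)$, since $bc-b_x=ab$. $\Box$

\medskip
Let $g=g[a,b]=\sum_{k\ge0}\beta_kz^k$ be the unique formal solution of the Riccati equation
\[
zg_x=g-b-zg(a-b+g). \tag{2.5}
\]
Its coefficients are the differential polynomials
\[
\beta_0=b,\qquad\beta_{k+1}=\beta_{k,x}+a\beta_k+\sum_{i=0}^{k-1}\beta_i\beta_{k-i}. \tag{2.6}
\]
Define $\alpha_k$ by the same recursion with $a,b$ interchanged and $\partial_x$ replaced by $-\partial_x$. Then $\alpha_1=ab-a_x$, $\beta_1=ab+b_x$ and $S_x=\beta_1-\alpha_1$. By reflection, each statement about the $\beta_k$ has a counterpart for the $\alpha_k$.

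\medskip\noindent{\bf Lemma 2.2.} (i) $g[a,0]=0$. If $b>0$ and $c=a+b_x/b$, then $g[a,b]=b/(1-zg[b,c])$.

(ii) If $(a,b)$ solves (2.2), then $\beta_{k,t}=(\beta_{k+1}+S\beta_k)_x$ for all $k$.

\medskip\noindent{\bf Proof.} (i) The first claim follows from (2.6). Let $\tilde g=g[b,c]$ and $g=b/(1-z\tilde g)$, so that $g-b=z\tilde gg$. Equation (2.5) for $\tilde g$ reads $z\tilde g_x=(\tilde g-c)(1-z\tilde g)-zb\tilde g$. Therefore
\[
\frac{g_x}g=c-a+\frac{z\tilde g_x}{1-z\tilde g}=\tilde g-a-(g-b),
\]
which is (2.5) for $g$.

(ii) The operator $\mathcal L\varphi=z\varphi_x-\varphi+z(a-b+2g)\varphi$ is injective on formal series. From (2.5),
\[
\mathcal Lg=zg^2-b,\qquad\mathcal L(\partial g)=-\partial b-zg\,\partial(a-b)\quad(\partial=\partial_x,\partial_t).
\]
Put $f=(g-b)/z+Sg$, so that $f_x=(z^{-1}+S)g_x-z^{-1}b_x+S_xg$. Using $\mathcal L(p\varphi)=p\mathcal L\varphi+zp_x\varphi$ and eliminating $zg_x$ by (2.5), we find
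\[
\mathcal Lf_x=-b_{xx}-(b^2+2ab)_x+zg\big(S_{xx}-(a^2-b^2)_x\big)=-b_t-zg(a-b)_t=\mathcal Lg_t .
\]
So $g_t=f_x$. $\Box$

\medskip
Combining (ii) with (2.6) gives
\[
\beta_{0,t}=\beta_2+(S_x-aS)\beta_0,\qquad\beta_{1,t}=\beta_{1,xx}+2(S\beta_1)_x, \tag{2.7}
\]
and, for $k\ge1$,
\[
\beta_{k,t}=\beta_{k+2}+(S_x-S^2)\beta_k-\sum_{i=1}^k\beta_i\beta_{k+1-i}-S\sum_{i=1}^{k-1}\beta_i\beta_{k-i}. \tag{2.8}
\]

\section{Evolution of the spectral moments}

We begin with a Harnack inequality that needs no growth condition. For finite $\theta$, we say that $Q>0$ \emph{vanishes at $\theta$} if
\[
\int_{-\rho}^{\rho}Q(x,t)\,dx=O(t-\theta)\quad\text{as }t\downarrow\theta,\text{ for every }\rho>0 .
\]

\medskip\noindent{\bf Lemma 3.1.} Let $Q>0$ and $Y$ be smooth on $\Pi_\theta$, with
\[
Q_t\ge Q_{xx},\qquad Y_t=Y_{xx}+2Y^2/Q .
\]
Then $Y\ge-Q/(2(t-\theta))$. If $\theta=-\infty$ or $Q$ vanishes at $\theta$, then $Y\ge0$.

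\medskip\noindent{\bf Proof.} Let $\Gamma(x,r)=(4\pi r)^{-1/2}e^{-x^2/4r}$. Comparing $Q$ with heat solutions having compactly supported data gives
\[
\int_\R Q(y,t)\Gamma(x-y,t'-t)\,dy\le Q(x,t'),\qquad\theta<t<t'. \tag{3.1}
\]
By translation it suffices to consider a point $(0,t_0)$. Fix a finite $t_*\in[\theta,t_0)$ and $\delta\in(0,1)$. Put $r=t_0-t$ and $\varphi=\Gamma(x,r)$. Let $\eta=\chi(x/\rho)^4$, where $\rho\ge1$ and $\chi$ is a smooth cutoff with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Then
\[
|(\varphi\eta)_t+(\varphi\eta)_{xx}|=|2\varphi_x\eta_x+\varphi\eta_{xx}|\le C(1+r^{-1})\varphi\,\eta^{1/2}\,\mathbf 1_{\{|x|\ge\rho\}} .
\]
By Kato's inequality, $Z=\max(-Y,0)$ satisfies $Z_t\le Z_{xx}-2Z^2/Q$ in distributions. Set $I(t)=\int Z\varphi\eta\,dx$ and $m(t)=\int Q\varphi\eta\,dx$. The function $I$ is locally Lipschitz on $(t_*,t_0)$. The inequalities of Young and Cauchy--Schwarz give
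\[
I'\le-(2-\delta)\frac{I^2}m+e_\rho,\qquad e_\rho(t)=C_\delta(1+r^{-1})^2\int_{|x|\ge\rho}Q\varphi\,dx .
\]
The supremum of $(1+r^{-1})^2\Gamma(x,r)/\Gamma(x,r+1)$ over $|x|\ge\rho$ and $0<r\le t_0-t_*$ tends to $0$ as $\rho\to\infty$. By (3.1) with $t'=t_0+1$, it follows that $e_\rho\to0$ uniformly on $(t_*,t_0)$.

The function $J(t)=I(t)-\int_{t_*}^te_\rho$ is nonincreasing, and $I(t_0-)=Z(0,t_0)$. If $J(t_0-)>0$, then $0<J\le I$ throughout, so $(1/J)'\ge(2-\delta)/m$. In either case,
\[
Z(0,t_0)\le\int_{t_*}^{t_0}e_\rho\,dt+\Big((2-\delta)\int_{t_*}^{t_0}\frac{dt}{m(t)}\Big)^{-1}. \tag{3.2}
\]
By (3.1), $m\le Q(0,t_0)$. Letting $\rho\to\infty$, $\delta\to0$ and $t_*\to\theta$ proves the first assertion and the case $\theta=-\infty$. If $Q$ vanishes at $\theta$, take $t_*=\theta$. For each $\rho$ the last integral in (3.2) diverges, and $\rho\to\infty$ gives $Z(0,t_0)=0$. $\Box$

\medskip\noindent{\bf Lemma 3.2.} In Lemma 2.1, suppose that $a\ge0$, and that $\theta=-\infty$ or $Q$ vanishes at $\theta$. Then $c\ge0$.

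\medskip\noindent{\bf Proof.} Let $\omega=c_x+bc=ab+(b+c)_x$. This is $\beta_1$ for the pair $(b,c)$, so (2.7) gives $\omega_t=\omega_{xx}+2((b+c)\omega)_x$. Since $Q_x=(b+c)Q$ and $Q_t=Q_{xx}+2abQ$, the function $Y=Q\omega$ satisfies
\[
Y_t-Y_{xx}=2Q\omega\big((b+c)_x+ab\big)=2Y^2/Q .
\]
As $ab\ge0$, Lemma 3.1 yields $c_x+bc\ge0$.

Fix $t$ and suppose that $c(x_0)<0$. Since $c\exp\int b$ is nondecreasing, $c<0$ on $(-\infty,x_0]$. There $p=-bc$ is positive, and $b_x=b(c-a)$ gives
\[
p_x\le-p(a+b+|c|)\le-2p^{3/2}.
\]
Thus $(p^{-1/2})_x\ge1$ on $(-\infty,x_0]$, which is impossible for a positive function. $\Box$

\medskip
We use the following form of Stieltjes' theorem \cite{St}. A formal series equals $\sum_kz^k\int s^kd\mu(s)$ for a positive measure $\mu$ on $[0,\infty)$ if and only if it has the form
\[
[w_1,w_2,\dots]:=\cfrac{w_1}{1-\cfrac{zw_2}{1-\cfrac{zw_3}{1-\cdots}}},\qquad w_n\ge0 .
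\]
The $w_n$ are unique under the convention that $w_n=0$ implies $w_{n+1}=0$. The coefficient of $z^k$ depends only on $w_1,\dots,w_{k+1}$. It is $w_1$ times the total weight of the walks of length $2k$ from $1$ to $1$ in $\{1,2,\dots\}$, where a step between $n-1$ and $n$ has weight $\sqrt{w_n}$ \cite{Fl}.

\medskip\noindent{\bf Lemma 3.3.} If $(a,b)\in\mathcal G$, then at each point of $\R^2$ both $(\beta_k)$ and $(\alpha_k)$ are moment sequences of positive measures on $[0,\infty)$.

\medskip\noindent{\bf Proof.} Put $c_0=a$, $c_1=b$, $\theta_0=-\infty$, and let $q_0$ be a potential. Suppose inductively that $(c_{n-1},c_n)$ is a nonnegative solution of (2.2) on $\Pi_{\theta_{n-1}}$, with a potential $q_{n-1}$ that vanishes at $\theta_{n-1}$ if this number is finite.

The second equation of (2.2) is a linear parabolic equation for $c_n$ with smooth coefficients. By the strong maximum principle there is $\theta_n\in[\theta_{n-1},\infty]$ such that $c_n=0$ for $\theta_{n-1}<t\le\theta_n$ and $c_n>0$ for $t>\theta_n$. If $\theta_n=\infty$, we stop. Otherwise put $q_n=c_nq_{n-1}$.

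If $\theta_n$ is finite, then $q_n$ vanishes at $\theta_n$. For $\theta_n>\theta_{n-1}$ this follows from smoothness. For $\theta_n=\theta_{n-1}$ we use $0\le q_n\le q_{n-1,x}$, which gives
\[
\int_{-\rho}^\rho q_n\,dx\le q_{n-1}(\rho,t)\le\int_\rho^{\rho+1}q_{n-1}\,dx=O(t-\theta_n).
\]
By Lemmas 2.1 and 3.2, $c_{n+1}=c_{n-1}+c_{n,x}/c_n$ is nonnegative on $\Pi_{\theta_n}$, and $(c_n,c_{n+1})$ solves (2.2) there with potential $q_n$. This completes the induction.

For fixed $t$, either all the $c_n(\cdot,t)$ are defined and positive, or the first one that is not positive is identically zero. Lemma 2.2(i) now gives $g=[c_1,c_2,\dots]$, and Stieltjes' theorem applies. $\Box$

\medskip\noindent{\bf Lemma 3.4.} Let $(a,b)\in\mathcal G$. For every compact $\Omega\subset\R^2$ and every $\varepsilon>0$ there is $C$ such that
\[
\alpha_k,\ \beta_k\le C\varepsilon^k\sqrt{k!}\quad\text{on }\Omega,\text{ for all }k. \tag{3.3}
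\]
Moreover, $a$ and $b$ are real analytic on $\R^2$.

\medskip\noindent{\bf Proof.} Let $\Lambda\ge1$ bound $\beta_0,\beta_1,\beta_2,S,|S_x|$ on $\Omega'=\Omega+(\{0\}\times[0,2/\varepsilon])$. For $k\ge3$ put $y=(\beta_k/\Lambda)^{1/k}$. Where $y>0$, Lemma 3.3 and H\"older's inequality give
\begin{gather*}
\beta_{k+2}\ge y^2\beta_k,\qquad\beta_{k-1}\le\beta_k/y,\\
\beta_i\beta_{k+1-i}\le\beta_2\beta_{k-1}\ \ (2\le i\le k-1),\qquad\beta_i\beta_{k-i}\le\beta_1\beta_{k-1}\ \ (1\le i\le k-1).
\end{gather*}
Inserting these into (2.8), we obtain
\[
\beta_{k,t}\ge(y^2-C-Ck/y)\beta_k\quad\text{on }\Omega',
\]
with $C$ independent of $k$. For large $k$, the inequality $y^2\ge\varepsilon k$ therefore implies $\beta_{k,t}\ge\frac12y^2\beta_k$, that is, $(y^{-2})_t\le-1/k$. If $y^2\ge\varepsilon k$ held at a point of $\Omega$, it would persist as $t$ increases, and $y^{-2}$ would reach $0$ within time $1/\varepsilon$. This is impossible. So $\beta_k\le\Lambda(\varepsilon k)^{k/2}$ on $\Omega$ for large $k$. Since $k^k\le e^kk!$ and $\varepsilon$ is arbitrary, (3.3) follows.

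Now enlarge $\Lambda$ so that $\alpha_k,\beta_k\le\Lambda_k:=\Lambda^{k+1}\sqrt{k!}$ on $\Omega$. Regard $\alpha_k,\beta_k$ as indeterminates of weight $k+1$. Formulas (2.6)--(2.8) and their reflections, with $S=\alpha_0+\beta_0$ and $S_x=\beta_1-\alpha_1$, define derivations $\partial_x$ and $\partial_t$ on polynomials in these indeterminates. They raise the weight by $1$ and $2$ respectively.

For a polynomial $P$, let $\|P\|$ be obtained by taking absolute values of its coefficients and substituting $\Lambda_k$ for $\alpha_k$ and $\beta_k$. We have $i!\,(k-i)!\le k!$ for $0\le i\le k$, and $i!\,(k+1-i)!\le k!$ for $1\le i\le k$. Hence
\[
\|\partial\alpha_k\|,\ \|\partial\beta_k\|\le C(k+1)\Lambda_k\qquad(\partial=\partial_x,\partial_t).
\]
By the Leibniz rule, $\|\partial P\|\le Cm\|P\|$ if $P$ is homogeneous of weight $m$. So every derivative of order $n$ of $a$ or $b$ is bounded on $\Omega$ by $\Lambda C^n\cdot1\cdot3\cdots(2n-1)\le\Lambda(2C)^nn!$. This proves analyticity. $\Box$

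\section{Algebro-geometric solutions and their limits}

Let $\mathcal M$ be the set of positive measures $\mu$ on $[0,\infty)$, including zero, such that
\[
\int e^{Ts^2}d\mu(s)<\infty\quad\text{for every }T>0 .
\]
Equivalently, the moments of $\mu$ obey the bound (3.3) for every $\varepsilon$. This follows from the exponential series and the inequality $s^{2k}\le k!\,T^{-k}e^{Ts^2}$. Such a measure is determined by its moments.

Given $\mu_\pm\in\mathcal M$, define $w_n\ge0$, $n\in\mathbb Z$, by
\[
\sum_kz^k\!\int s^kd\mu_+=[w_1,w_2,\dots],\qquad\sum_kz^k\!\int s^kd\mu_-=[w_0,w_{-1},\dots]. \tag{4.1}
\]
Let $L$ be the matrix on $\mathbb Z$ with $L_{n-1,n}=L_{n,n-1}=\sqrt{w_n}$ and all other entries zero. It may be unbounded. Let $\delta_j$ be the standard basis of $\ell^2(\mathbb Z)$ and $P_n$ the projection onto the sites $j\le n$. Put
\[
\Phi=xL^2+tL^4,\qquad\Phi_n=P_n\Phi P_n .
\]
For $-2\le n\le1$ we introduce the tau functions
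\[
\tau_n=\det(I+K_n),\qquad K_n=\sum_{i\le n<j}\Phi_{ij}\int_0^1\big(e^{-r\Phi_n}\delta_i\big)\big(P_ne^{r\Phi}\delta_j\big)^Tdr . \tag{4.2}
\]
The exponentials are defined by their power series, and only indices with $|i|,|j|\le5$ contribute. Finally, set
\[
a=w_0\,e^{\Phi_{00}-\Phi_{-1,-1}}\frac{\tau_0\tau_{-2}}{\tau_{-1}^2},\qquad
b=w_1\,e^{\Phi_{11}-\Phi_{00}}\frac{\tau_1\tau_{-1}}{\tau_0^2}. \tag{4.3}
\]
A superscript $(N)$ denotes the same objects formed after replacing $w_n$ by $0$ for $|n|>N$.

\medskip\noindent{\bf Lemma 4.1.} The $K_n$ are trace class and the $\tau_n$ are entire on $\mathbb C^2$. On each bounded subset of $\mathbb C^2$, and for each $\varepsilon>0$, we have $|\tau_n-\tau_n^{(N)}|\le C\varepsilon^N$ with $C$ independent of $N$.

\medskip\noindent{\bf Proof.} Let $\nu_k=\int s^kd(\mu_++\mu_-)$, so that $\nu_k\le C\varepsilon^k\sqrt{k!}$. Splitting closed walks at their returns to $0$ gives
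\[
\sum_k\|L^k\delta_0\|^2z^k=\Big(1-z\sum_k\nu_kz^k\Big)^{-1}.
\]
Therefore, for $k\ge1$,
\[
\|L^k\delta_0\|^2\le\sum_{m=1}^k2^kC^m\varepsilon^{k-m}\sqrt{(k-m)!}\le(2\varepsilon)^k\sqrt{k!}\,\sum_{m\ge1}\frac{(C/\varepsilon)^m}{\sqrt{m!}} .
\]
By our convention on zero coefficients, either $L\delta_j=0$ or $\delta_j\le C_jL^{|j|}\delta_0$ entrywise. Since $\varepsilon$ is arbitrary, we obtain $\|L^k\delta_j\|\le C_\varepsilon\varepsilon^k(k!)^{1/4}$ for $|j|\le5$ and every $\varepsilon\in(0,1)$.

Let $|x|,|t|\le\rho$. The entries of $\Phi^k\delta_j$, of $\Phi_n^k\delta_j$ and of their truncated versions are dominated in modulus by those of $\rho^k(L^2+L^4)^k\delta_j$. As $(4k)!\le4^{4k}(k!)^4$, this vector has norm at most $C_\varepsilon(8\rho\varepsilon^2)^kk!$. So the $k$th terms of the series in (4.2) decay faster than every geometric sequence, uniformly in $N$. In particular, $K_n$ is entire with values in the trace class.

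Truncation does not change the terms with $4k+5\le N$, and for $N\ge9$ it does not change the coefficients $\Phi_{ij}$ in (4.2). Hence $\|K_n-K_n^{(N)}\|_1\le C\varepsilon^N$ for every $\varepsilon>0$. It remains to apply \cite[Theorem 3.4]{Si}:
\[
|\det(I+K)-\det(I+K')|\le\|K-K'\|_1\,e^{1+\|K\|_1+\|K'\|_1}.\qquad\Box
\]

\medskip\noindent{\bf Lemma 4.2.} On $\R^2$ we have $\tau_n^{(N)}\ge1$. The pair $(a^{(N)},b^{(N)})$ equals $(c_0,c_1)$ for a nonnegative solution of (2.3) on $\R^2$ with $c_n(0,0)=w_n^{(N)}$. In particular, it belongs to $\mathcal G$.

\medskip\noindent{\bf Proof.} We omit the superscript and work with finite matrices on the sites $|j|\le N+1$. Following \cite{Sy}, write $e^{\Phi/2}=OT$ with $O$ orthogonal and $T$ upper triangular with positive diagonal. Since $e^\Phi=T^TT$, the principal minor of $e^\Phi$ on the sites $j\le n$ is $D_n=\prod_{j\le n}T_{jj}^2$.

The matrix $\tilde L=O^TLO=TLT^{-1}$ is symmetric and upper Hessenberg, hence tridiagonal. Its diagonal vanishes, because $\operatorname{diag}((-1)^j)$ commutes with $T$ and anticommutes with $L$. Put
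\[
c_n=\tilde L_{n,n-1}^2=w_n\frac{T_{nn}^2}{T_{n-1,n-1}^2}=w_n\frac{D_nD_{n-2}}{D_{n-1}^2},
\]
and $c_n=0$ for $|n|>N$. Differentiating the factorization gives $\frac12\tilde L^2=O^TO_x+T_xT^{-1}$ and $\frac12\tilde L^4=O^TO_t+T_tT^{-1}$. The diagonal entries of these identities are
\[
(\ln T_{nn}^2)_x=c_n+c_{n+1},\qquad(\ln T_{nn}^2)_t=(c_n+c_{n+1})^2+c_{n-1}c_n+c_{n+1}c_{n+2}.
\]
Taking differences in $n$ yields (2.3).

Next,
\[
\frac d{dr}\big(e^{-r\Phi_n}P_ne^{r\Phi}P_n\big)=e^{-r\Phi_n}P_n\Phi(I-P_n)e^{r\Phi}P_n .
\]
Integrating over $[0,1]$ and taking determinants on the range of $P_n$, we get $\tau_n=D_ne^{-\tr\Phi_n}$. So $c_0,c_1$ are given by (4.3). Finally, let $f_i$ be an orthonormal eigenbasis of $P_ne^\Phi P_n$ in that range. Jensen's inequality gives
\[
D_n=\prod_i\langle f_i,e^\Phi f_i\rangle\ge\exp\sum_i\langle f_i,\Phi f_i\rangle=e^{\tr\Phi_n}.\qquad\Box
\]

\medskip\noindent{\bf Lemma 4.3.} For $N\ge1$, the pair $(a^{(N)},b^{(N)})$ is a locally uniform limit of elements of $\mathcal A_N$.

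\medskip\noindent{\bf Proof.} Consider (2.3) with period $p=2N+2$. The two commuting flows preserve $\sum c_n$ and the sign of each $c_n$. So they are complete on $[0,\infty)^p$ and depend continuously on the data. Extend $w_n^{(N)}$, $-N\le n\le N+1$, periodically. The zero at $n=N+1$ decouples the periods, so these data give $(c_0,c_1)=(a^{(N)},b^{(N)})$. It suffices to show that $(c_0,c_1)\in\mathcal A_N$ for a dense set of positive data.

Put $s=-2\lambda$, let $e_{ij}$ be the matrix units, and let $E=e_{11}+e_{12}-e_{21}-e_{22}$. Define $A_n=se_{22}+c_nE$ and
\[
U_n=\begin{pmatrix}s-c_{n-1}-c_n&-c_n\\c_{n-1}&0\end{pmatrix},\qquad
\tilde V_n=\partial_x\begin{pmatrix}c_{n-1}-c_n&-c_n\\-c_{n-1}&0\end{pmatrix},
\]
and set $V_n=(s+c_{n-1}+c_n)U_n+\tilde V_n$. Then $U_1-U$ and $V_1-V$ are scalar matrices. Multiplication gives
\begin{align*}
U_nA_n&=sc_ne_{11}-c_{n-1}c_nE,&A_nU_{n+1}&=sc_ne_{11}-c_nc_{n+1}E,\\
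\tilde V_nA_n&=c_nc_{n-1,x}E-sc_{n,x}e_{12},&A_n\tilde V_{n+1}&=-c_nc_{n+1,x}E-sc_{n,x}e_{21}.
\end{align*}
Together with $c_{n,t}=h_{n,x}$, these identities yield
\[
A_{n,x}=U_nA_n-A_nU_{n+1},\qquad A_{n,t}=V_nA_n-A_nV_{n+1}+c_{n,x}A_n .
\]
Since $\sum_{n=1}^pc_{n,x}=0$, the matrix $M=s^{-N-1}A_1\cdots A_p$ satisfies $M_x=[U,M]$ and $M_t=[V,M]$. As $E^2=0$, it is a polynomial in $s$:
\[
M=B_1B_3\cdots B_{2N+1},\qquad B_n=\begin{pmatrix}0&c_n\\-c_{n+1}&s-c_n-c_{n+1}\end{pmatrix}.
\]
The leading terms of $M_{22},M_{12},M_{21}$ are $s^{N+1}$, $c_1s^N$, $-c_0s^N$, and $\deg M_{11}<N$. Thus, with $\Delta=\tr M$, the matrix $W=4(-2)^{-N-1}(M-\frac12\Delta I)$ satisfies (2.1) and has the required leading terms.

We have $M_{12}=c_1(B_3\cdots B_{2N+1})_{22}$. The second factor is the characteristic polynomial of the symmetric tridiagonal $N\times N$ matrix with diagonal entries $c_n+c_{n+1}$ and positive off-diagonal entries $\sqrt{c_{n+1}c_{n+2}}$, for odd $n\ge3$. So $F$ has simple zeros at every $(x,t)$.

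The polynomial $R$ is independent of $(x,t)$ and is a constant multiple of $\Delta^2-4c_1\cdots c_p$. If the $c_n$ with even $n$ vanish, then $\Delta=(s-c_1)(s-c_3)\cdots(s-c_{2N+1})$. Choose these roots positive and distinct, and then make the even $c_n$ small and positive. The polynomials $\Delta\pm2\sqrt{c_1\cdots c_p}$ then have simple zeros and no common zero. So the discriminant of $R$ is a nonzero polynomial in the data, and it is nonzero on a dense set. $\Box$

\medskip\noindent{\bf Theorem 4.1.}
\begin{itemize}
\item[(i)] For each $(u,v)\in\mathcal G$ there are unique $\mu_\pm\in\mathcal M$ with
\[
\int s^kd\mu_+=\beta_k(0,0),\qquad\int s^kd\mu_-=\alpha_k(0,0),\qquad k\ge0 .
\]
The map $(u,v)\mapsto(\mu_+,\mu_-)$ is a bijection of $\mathcal G$ onto $\mathcal M\times\mathcal M$.
\item[(ii)] The solution with data $\mu_\pm$ is $u=\frac12(a-b)$, $v=-\frac12(a+b)$, where $a,b$ are given by (4.1)--(4.3). The $\tau_n$ are entire and satisfy $\tau_n\ge1$ on $\R^2$. In particular, every element of $\mathcal G$ extends meromorphically to $\mathbb C^2$.
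\item[(iii)] A pair of functions on $\R^2$ is a locally uniform limit of elements of $\bigcup_N\mathcal A_N$ if and only if it belongs to $\mathcal G$. For $(u,v)\in\mathcal G$, compact $\Omega\subset\R^2$ and $\varepsilon>0$ there is $C$ such that
\[
\inf_{(\tilde u,\tilde v)\in\mathcal A_N}\ \max_\Omega\big(|u-\tilde u|+|v-\tilde v|\big)\le C\varepsilon^N\qquad\text{for all }N\ge1. \tag{4.4}
\]
\end{itemize}

\noindent{\bf Proof.} By Lemmas 3.3 and 3.4, each element of $\mathcal G$ determines $\mu_\pm\in\mathcal M$. By (2.6)--(2.8), every derivative of $a$ or $b$ at the origin is a universal polynomial in the moments of $\mu_\pm$. Since $a$ and $b$ are analytic on $\R^2$, the map in (i) is injective.

Conversely, let $\mu_\pm\in\mathcal M$. Lemmas 4.1 and 4.2 show that the $\tau_n$ are entire and that $\tau_n\ge1$ on $\R^2$. Hence $(a^{(N)},b^{(N)})$ converges to the pair (4.3) uniformly on a complex neighbourhood of each compact $\Omega\subset\R^2$, with error $O(\varepsilon^N)$ for every $\varepsilon>0$. All derivatives converge too, so the limit belongs to $\mathcal G$.

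By Lemmas 2.2(i) and 4.2, the series $g[a^{(N)},b^{(N)}]$ at the origin is $[w_1,\dots,w_N,0,\dots]$. For $N>k$ its coefficient of $z^k$ is $\int s^kd\mu_+$. Since $\beta_k$ is a differential polynomial, the limit has $\beta_k(0,0)=\int s^kd\mu_+$. The same argument applies to $\alpha_k$. This proves (i) and (ii).

The error bound and Lemma 4.3 give (4.4), so every element of $\mathcal G$ is a limit as stated in (iii). Conversely, any such limit $(a,b)$ is a continuous nonnegative distributional solution of (2.2). Each of $b(x,t)$ and $a(x,-t)$ solves a heat equation whose right side is the $x$-derivative of a polynomial in the two unknowns. Interior parabolic estimates \cite{LSU} first give H\"older continuity and then, by iteration, smoothness. So $(a,b)\in\mathcal G$. $\Box$

\medskip
Although no growth condition was imposed, the equation enforces one.

\medskip\noindent{\bf Corollary 4.1.} Every $(u,v)\in\mathcal G$ satisfies, for each fixed $t$,
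\[
\int_{-X}^X|v(x,t)|\,dx=o(X^2)\qquad(X\to\infty).
\]
The exponent $2$ cannot be lowered. For $0<\gamma<\frac12$, the data $w_n=(1+|n|)^\gamma$ give a solution with $\int_0^X|v(x,0)|\,dx\ge C^{-1}X^{1/(1-\gamma)}$ for large $X$. For $\gamma\ge\frac12$ no element of $\mathcal G$ has these data.

\medskip\noindent{\bf Proof.} Since $\alpha_1\ge0$, (2.4) shows that the potential $q$ satisfies (3.1). It is also nondecreasing in $x$. Apply (3.1) with time step $r>0$, once between $t$ and $t+r$ and once between $t-r$ and $t$. This gives
\[
\ln q(X,t)\le\frac{X^2}{4r}+O(X),\qquad-\ln q(-X,t)\le\frac{X^2}{4r}+O(X).
\]
As $(\ln q)_x=2|v|$ and $r$ is arbitrary, the first assertion follows.

For the given data, counting walks shows that the $k$th moment of $\mu_+$ lies between $((k+1)!)^\gamma$ and $w_14^k(k+2)^{\gamma k}$. The upper bound also holds for $\mu_-$. So the data are admissible exactly when $\gamma<\frac12$. In that case the functions in the proof of Lemma 3.3 satisfy $c_n(0,0)=w_n$ and $q_{n,x}\ge q_{n+1}>0$ on the line $t=0$. Integrating $n$ times gives
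\[
\frac{q_0(X,0)}{q_0(0,0)}\ge w_1\cdots w_n\frac{X^n}{n!}\ge\Big(\frac X{n^{1-\gamma}}\Big)^n .
\]
For $n=\lfloor(X/e)^{1/(1-\gamma)}\rfloor$ we obtain $2\int_0^X|v(x,0)|\,dx\ge n$. $\Box$

\medskip
The sign condition defining $\mathcal G$ cannot be omitted. For $\kappa>|v_0|$, the global solution $u=\kappa\tanh\kappa(x-2v_0t)$, $v=v_0$ has $\beta_1=v_0^2-\kappa^2<0$, so it has no measure $\mu_+$. Solutions that enter the region $|u|>|v|$, complex or singular solutions, and the higher flows of the hierarchy are not covered here.

Thus the global solutions of (1.1) with $v\le-|u|$ are precisely those given by (4.3), and precisely the limits of the real regular algebro-geometric solutions in $\bigcup_N\mathcal A_N$.

\end{document}
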